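\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tor}{Tor}
\newcommand{\oT}{\overline{T}}
\newcommand{\oF}{\overline{F}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{maintheorem}{Theorem}

\begin{document}

\title{Formality and the Golod property for rooted rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R=S/I$ be a rooted monomial ring. Frankhuizen proved that the Golod property of $R$, the vanishing of the product on $\tor^S(R,k)$ and the gcd condition are equivalent. We give a short proof that needs neither $A_\infty$-algebras nor Morse theory. It also shows that the Koszul algebra of every rooted ring, Golod or not, is formal.
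\end{abstract}

\section{Introduction}

Let $k$ be a field, let $S=k[x_1,\ldots,x_n]$ and let $R=S/I$ for a monomial ideal $I$. As usual, we assume that $I$ contains no variable (see Remark \ref{variables}). One calls $R$ \emph{Golod} when its Poincar\'e series reaches Serre's upper bound, that is, when
\begin{equation}
\label{serre}
\sum_{j\geq 0}\dim \tor^R_j(k,k)\,t^j=\frac{(1+t)^n}{1-\sum_{j\geq 1}\dim\tor^S_j(R,k)\,t^{j+1}}.
\end{equation}
By a theorem of Golod \cite{golod}, the obstructions to this equality are the product and the higher Massey products on $\tor^S(R,k)$. These operations also matter in topology, since for a Stanley--Reisner ring $\tor^S(R,k)$ is the cohomology algebra of a moment-angle complex \cite[Theorem 4.5.4]{bp}.

Berglund and J\"ollenbeck \cite{bj} asserted that for monomial rings the product is the only obstruction. Katth\"an \cite{katthan} showed that this is false in general. Frankhuizen then proved it for \emph{rooted} rings, those whose minimal free resolution comes from a rooting map in the sense of Novik \cite{novik}. All rings with a minimal Lyubeznik resolution are of this kind; the case of a minimal Taylor resolution had been treated by Iriye and Kishimoto \cite{ik}. The theorem involves J\"ollenbeck's \emph{gcd condition} \cite{jollenbeck}: whenever two minimal monomial generators $a,b$ of $I$ are coprime, a third one divides $ab$.

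\begin{maintheorem}[Frankhuizen \cite{f1}, Theorem 6.5]
\label{main}
For a rooted ring $R$, each of the three conditions below implies the other two.
\begin{enumerate}
\item $R$ is a Golod ring.
\item Any two classes of positive degree in $\tor^S(R,k)$ have product zero.
\item $R$ satisfies the gcd condition.
\end{enumerate}
\end{maintheorem}

We know of two proofs. The one in \cite{f1} constructs a projection from the Taylor resolution onto the minimal resolution, modelled on barycentric subdivision, together with a recursively defined homotopy. It transfers the Taylor product to an $A_\infty$-structure and shows that the gcd condition makes every operation minimal. It concludes with a general $A_\infty$-criterion for the vanishing of Massey products, which is the other result of that paper and plays no role here. The second proof, given by Frankhuizen in \cite{f2} for the larger class of rings with a simplicial minimal resolution, obtains the $A_\infty$-structure from algebraic Morse theory.

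Our proof constructs no homotopy and no higher operations, and no sign has to be computed. Novik's resolution is spanned by the sets of generators that have no broken subset. We enlarge it by forbidding only the \emph{connected} broken subsets. Modulo the variables, the larger resolution is a subalgebra of the Taylor algebra, and the added sets span an acyclic differential ideal in it. This gives the following statement, from which Theorem \ref{main} follows in a few lines.

\begin{maintheorem}
\label{formal}
The Koszul differential graded algebra of a rooted ring is formal.
\end{maintheorem}

We have not found this enlargement, or Theorem \ref{formal}, in the literature. The nearest results are the formality of the Koszul algebra when the minimal resolution is itself a differential graded algebra (dga) \cite[Proposition 5.4.1]{ds}, and the second main theorem of \cite{f2}, on the triviality of higher Massey products when a standard Morse matching exists. Several ingredients have precedents. Lemma \ref{cone} is Novik's cone argument, applied to a larger complex. Connected sets of generators appear in the work of Berglund \cite{berglund} and J\"ollenbeck \cite{jollenbeck} on Poincar\'e series. Dga resolutions are obtained as quotients of the Taylor resolution in \cite{bcm,ccmt,gmp}, and Golodness is proved by passing to a quasi-isomorphic dga in \cite{bcd}.

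\section{Simplicial and rooted resolutions}

Let $G$ be the set of minimal monomial generators of $I$, with a fixed total order. For $A\subseteq G$ put $m_A=\lcm(A)$, where $m_\emptyset=1$. The \emph{Taylor resolution} $T$ is a free resolution of $R$ over $S$. It has a basis element $u_A$ of degree $|A|$ and multidegree $m_A$ for each $A\subseteq G$, and
\[
du_A=\sum_{a\in A}\pm\frac{m_A}{m_{A\setminus a}}\,u_{A\setminus a}
\]
with the signs of the simplicial boundary. It is a dga, in which $u_Au_B$ equals $\pm\gcd(m_A,m_B)\,u_{A\cup B}$ for disjoint $A$ and $B$ and is zero otherwise; see \cite[Section 2.2]{katthan}. We write $\oF$ for $F\otimes_Sk$. In the \emph{Taylor algebra} $\oT$ the formulas become
\begin{equation}
\label{taylor}
du_A=\sum_{\substack{a\in A\\ a\,\mid\, m_{A\setminus a}}}\pm u_{A\setminus a},
\qquad
u_Au_B=\begin{cases}\pm u_{A\cup B}&\text{if }\gcd(m_A,m_B)=1,\\ 0&\text{otherwise.}\end{cases}
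\end{equation}

A simplicial complex $\Sigma$ on $G$ determines the subcomplex $F_\Sigma\subseteq T$ spanned by the $u_A$ with $A\in\Sigma$. For a monomial $\mu$, let $\Sigma_\mu$ consist of those $A\in\Sigma$ for which $m_A$ divides $\mu$. The part of $F_\Sigma$ in multidegree $\mu$ is the augmented chain complex of $\Sigma_\mu$ over $k$, which gives the following criterion.

\begin{lemma}[\cite{bps}, Lemma 2.2]
\label{bpslemma}
If $\Sigma_\mu$ has zero reduced homology over $k$ for every monomial $\mu\in I$, then $F_\Sigma$ is a free resolution of $R$.
\end{lemma}

\begin{definition}[\cite{novik,f1}]
Let $L=\{m_A\mid \emptyset\neq A\subseteq G\}$. A \emph{rooting map} is a function $\pi\colon L\to G$ such that $\pi(v)$ divides $v$ for all $v\in L$, and
\begin{equation}
\label{rooting}
\pi(w)=\pi(v)\quad\text{for all $v,w\in L$ with }\pi(v)\mid w\mid v.
\end{equation}
A non-empty set $B\subseteq G$ is \emph{broken} if $\pi(m_B)\notin B$. A set with no broken subset is \emph{rooted}, and $\Delta$ denotes the simplicial complex of rooted sets. The ring $R$ is \emph{rooted} if, for some rooting map, $F_\Delta$ is its minimal free resolution.
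\end{definition}

Minimality of $F_\Delta$ means that $\oF_\Delta$ has zero differential. By \eqref{taylor}, this says that
\begin{equation}
\label{minimal}
a\nmid m_{A\setminus a}\quad\text{whenever $A$ is rooted and $a\in A$.}
\end{equation}

\section{Formality and the Golod property}

This section collects standard facts. Let $\alpha_1,\ldots,\alpha_r$, with $r\geq2$, be homology classes of positive degree of a dga. A \emph{defining system} consists of elements $a_{ij}$ of degree $|\alpha_{i+1}|+\cdots+|\alpha_j|+j-i-1$, for $0\leq i<j\leq r$ and $(i,j)\neq(0,r)$, such that $a_{i-1,i}$ represents $\alpha_i$ and $da_{ij}=z_{ij}$, where
\[
z_{ij}=\sum_{i<l<j}(-1)^{|a_{il}|+1}a_{il}a_{lj}.
\]
The \emph{Massey product} $\langle\alpha_1,\ldots,\alpha_r\rangle$ is the set of classes $[z_{0r}]$ arising from defining systems. We say that it \emph{vanishes} if it equals $\{0\}$. For $r=2$ it is the ordinary product, up to sign.

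Let $K_S$ be the Koszul complex on $x_1,\ldots,x_n$ and let $K_R=R\otimes_SK_S$ be the Koszul dga of $R$. Its homology is $\tor^S(R,k)$.

\begin{theorem}[\cite{golod}; see also \cite{gl}, Section 4.2]
\label{golodtheorem}
Equality holds in \eqref{serre} exactly when all Massey products of $K_R$ vanish.
\end{theorem}

A quasi-isomorphism of dgas identifies the Massey products of its source with those of its target (\cite[Theorem 1.5]{may}, \cite[Proposition 2.2]{katthan}). Because of the dga quasi-isomorphisms
\begin{equation}
\label{zigzag}
\oT\longleftarrow T\otimes_SK_S\longrightarrow K_R,
\end{equation}
we may work with $\oT$ in place of $K_R$. A dga is \emph{formal} if a chain of dga quasi-isomorphisms links it to its homology algebra, taken with zero differential.

\begin{lemma}
\label{formalgolod}
If $K_R$ is formal, then conditions 1 and 2 of Theorem \ref{main} are equivalent.
\end{lemma}
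\begin{proof}
Condition 1 implies condition 2 by Theorem \ref{golodtheorem}. Conversely, assume condition 2. By formality we can compute Massey products in the dga $\tor^S(R,k)$ with zero differential. There every $z_{ij}$ is zero, being a sum of products of elements of positive degree. So defining systems exist and all of them give zero, and Theorem \ref{golodtheorem} applies.
\end{proof}

\section{A subalgebra of the Taylor algebra}

Let $R$ be rooted, and fix a rooting map $\pi$ for which $F_\Delta$ is the minimal free resolution.

\begin{definition}
Join two elements of $G$ by an edge when they are not coprime. A non-empty subset of $G$ is \emph{connected} if it induces a connected subgraph. Put
\[
\Gamma=\{A\subseteq G\mid \text{no connected subset of $A$ is broken}\}.
\]
\end{definition}

This is a simplicial complex containing $\Delta$. We need two facts about it. The first comes from the rooting axiom \eqref{rooting} and the second from minimality \eqref{minimal}.

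\begin{lemma}
\label{cone}
The complex $F_\Gamma$ is a free resolution of $R$.
\end{lemma}
\begin{proof}
Let $\mu\in I$ be a monomial, let $v$ be the least common multiple of the generators dividing $\mu$, and put $c=\pi(v)$. Let $A\in\Gamma_\mu$. If $c\in B\subseteq A\cup\{c\}$, then $c\mid m_B\mid v$, so $\pi(m_B)=c$ by \eqref{rooting} and $B$ is not broken. Thus adding $c$ to $A$ creates no new broken subset, and $A\cup\{c\}\in\Gamma_\mu$. Hence $\Gamma_\mu$ is a cone with apex $c$, and Lemma \ref{bpslemma} applies.
\end{proof}

\begin{lemma}
\label{key}
If $a\in A\in\Gamma$ and $a$ divides $m_{A\setminus a}$, then $A\setminus a$ is not rooted.
\end{lemma}
\begin{proof}
Let $N=\{b\in A\mid\gcd(a,b)\neq1\}$, a set containing $a$. The remaining elements of $A$ are coprime to $a$, so $a$ divides $m_{N\setminus a}$. By \eqref{minimal}, $N$ has a broken subset $B$. Since $A\in\Gamma$, the set $B$ is not connected. But every subset of $N$ that contains $a$ is connected. Therefore $B\subseteq A\setminus a$.
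\end{proof}

Let $C\subseteq\oF_\Gamma$ be the span of the $u_A$ with $A\in\Gamma\setminus\Delta$. Together with \eqref{zigzag}, the next result proves Theorem \ref{formal}.

\begin{theorem}
\label{model}
The inclusion and the projection
\[
\oT\longleftarrow\oF_\Gamma\longrightarrow\oF_\Gamma/C
\]
are quasi-isomorphisms of dgas, and $\oF_\Gamma/C$ has zero differential. In particular, the classes $[u_A]$ with $A\in\Delta$ form a basis of $\tor^S(R,k)$, and they multiply by the rule
\begin{equation}
\label{product}
[u_A][u_B]=\begin{cases}\pm[u_{A\cup B}]&\text{if $\gcd(m_A,m_B)=1$ and $A\cup B$ is rooted,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
Let $A,B\in\Gamma$ with $\gcd(m_A,m_B)=1$. No edge joins $A$ to $B$, so a connected subset of $A\cup B$ lies in $A$ or in $B$. Hence $A\cup B\in\Gamma$, and by \eqref{taylor} the subcomplex $\oF_\Gamma$ is a subalgebra of $\oT$. A set containing a non-rooted set is not rooted, so $C$ is an ideal of $\oF_\Gamma$. Lemma \ref{key} and \eqref{taylor} give $d(\oF_\Gamma)\subseteq C$. Thus $\oF_\Gamma/C$ is a dga with zero differential, and both arrows are maps of dgas.

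By Lemma \ref{cone}, the inclusions $F_\Delta\subseteq F_\Gamma\subseteq T$ are maps of free resolutions lifting the identity of $R$. They are therefore homotopy equivalences, and so are $\oF_\Delta\subseteq\oF_\Gamma\subseteq\oT$. The composite $\oF_\Delta\to\oF_\Gamma\to\oF_\Gamma/C$ is bijective, so the projection is a quasi-isomorphism as well. Formula \eqref{product} is the multiplication of $\oF_\Gamma/C$.
\end{proof}

\section{The Golod property for rooted rings}

It remains to interpret the gcd condition. The following observation holds for every monomial ring. It is part of \cite[Lemma 2.4]{katthan}, and we recall the argument.

\begin{lemma}
\label{pairs}
Let $a,b\in G$ be coprime. Then $[u_a][u_b]=0$ in $\tor^S(R,k)$ if and only if some $c\in G\setminus\{a,b\}$ divides $ab$.
\end{lemma}
\begin{proof}
In $\oT$ we have $u_au_b=\pm u_{\{a,b\}}$. If this is a boundary, then $u_{\{a,b\}}$ occurs in $du_{\{a,b,c\}}$ for some third generator $c$, and $c\mid ab$ by \eqref{taylor}. Conversely, let $c$ be a third generator dividing $ab$. Since $a$ is coprime to $b$ and does not divide $c$, it does not divide $\lcm(b,c)$. Likewise $b\nmid\lcm(a,c)$. Hence $du_{\{a,b,c\}}=\pm u_{\{a,b\}}$.
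\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions 1 and 2 are equivalent by Theorem \ref{formal} and Lemma \ref{formalgolod}. Condition 2 implies condition 3 by Lemma \ref{pairs}.

Suppose that condition 2 fails. By \eqref{product}, there are non-empty sets $A$ and $B$ such that $\gcd(m_A,m_B)=1$ and $A\cup B$ is rooted. Choose $a\in A$ and $b\in B$. Then $a$ and $b$ are coprime and $\{a,b\}$ is rooted, so $[u_a][u_b]\neq0$ by \eqref{product}. By Lemma \ref{pairs}, condition 3 fails.
\end{proof}

\begin{remark}
\label{variables}
The assumption that $I$ contains no variable enters only through Golod's theorem, and it is implicit in \cite{f1}. Nothing is lost by making it. If $x_i\in G$, then \eqref{serre} fails in the coefficient of $t$. If there is a second generator $b$, then $b$ is coprime to $x_i$ and no third generator divides $x_ib$, so by Lemma \ref{pairs} all three conditions are false. This leaves $I=(x_i)$, which has to be excluded when the Golod property is defined by \eqref{serre}.
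\end{remark}

\begin{example}
Let $I$ be generated by $a=x_2x_3$, $b=x_1x_2$, $c=x_3x_4$ and $e=x_2x_4$, and let $\pi(v)$ be the first generator in this list that divides $v$. The broken sets are $\{b,c\}$, $\{c,e\}$ and $\{b,c,e\}$. So $\Delta$ has facets $\{a,b,e\}$ and $\{a,c\}$, and \eqref{minimal} holds.

This ring shows why a complex between $\Delta$ and the full simplex is used. The rooted sets do not span a subalgebra of $\oT$, because $u_bu_c=\pm u_{\{b,c\}}$. The non-rooted sets do not span a subcomplex of $\oT$, because $u_{\{a,c\}}$ occurs in $du_{\{a,c,e\}}$. Both problems disappear in $\Gamma$, which has facets $\{a,b,e\}$ and $\{a,b,c\}$. The ideal $C$ is spanned by $u_{\{a,b,c\}}$ and its boundary $\pm u_{\{b,c\}}$. The only coprime pair is $b,c$, and $a\mid bc$, so $S/I$ is Golod.
\end{example}

\end{document}
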